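# A short proof of the saddle-node canard theorem for piecewise linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Fernández-García and Teruel classified the stability and the saddle-node bifurcations of canard cycles in a four-zone piecewise linear slow–fast system. We give a short, self-contained proof, based on finding the direction in which the Floquet exponent crosses zero. The proof also covers the widths omitted from the original statement. It corrects one borderline case, in which that statement misses a saddle-node.

## 1. Introduction

Let $k>0$, $\sigma=\pm1$, $\delta=\sqrt\varepsilon$, $m=\sigma\delta$ and $\theta=\pi/\sqrt3$. Consider
$$x'=y-f(x),\qquad y'=\varepsilon(a-x),\tag{1}$$
where $f$ is continuous, $f(-\delta)=0$, and $f'$ is as follows.

| zone | $LL$: $x\le-1$ | $L$: $-1\le x\le-\delta$ | $C$: $-\delta\le x\le\delta$ | $R$: $x\ge\delta$ |
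|---|---|---|---|---|
| $f'$ | $1$ | $-k$ | $m$ | $1$ |

Up to a translation of $y$, this is the system of [1]. The case $\sigma=-1$ is called supercritical and $\sigma=1$ subcritical. The *width* of a periodic orbit is the minimum $x_0$ of $x$ on it. The orbit has a *head* if $x_0<-1$.

For $j\in\{1,k\}$, let $\lambda_j<\Lambda_j$ be the roots of $z^2-jz+\varepsilon$. Thus $\Lambda_j=j+O(\varepsilon)$ and $\lambda_j=\varepsilon/\Lambda_j$. The classification in [1] concerns widths in $(x_r,x_u)\cup[-1,x_s)$, where
$$x_r=-1-k(1-\delta)-\lambda_k(\delta+a),\quad x_u=-1-\lambda_1(1+a),\quad x_s=-\delta-\lambda_k(\delta+a).$$
Any $a\in(-\delta,\delta)$ may be used in these three expressions below. We work on the larger interval
$$J=(x_*,-\delta),\qquad x_*=-1-k(1-\delta)-\varepsilon .$$

A cycle is a *saddle-node* if its return map $P(x_0,a)$ satisfies $P_{x_0}=1$, $P_{x_0x_0}\ne0$ and $P_a\neq0$.

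**Theorem 1.** *Fix $k>0$ and $\sigma=\pm1$, and let $\varepsilon>0$ be small enough. For each $x_0\in J$ there is exactly one $a=\hat a(x_0)>-1/2$ for which (1) has a periodic orbit $\Gamma_{x_0}$ of width $x_0$. The function $\hat a$ is $C^1$, and $\Gamma_{x_0}$ has the following type.*

| case | hyperbolic, stable | hyperbolic, unstable | saddle-node |
|---|---|---|---|
| $\sigma=-1,\ k\le1$ | all $x_0$ | none | none |
| $\sigma=-1,\ k>1$ | $x_0<x_2$ or $x_0>x_1$ | $x_2<x_0<x_1$ | $x_1,\ x_2$ |
| $\sigma=1,\ k<1$ | $x_0<x_1$ | $x_0>x_1$ | $x_1$ |
| $\sigma=1,\ k\ge1$ | $x_0<x_2$ | $x_0>x_2$ | $x_2$ |

*Here $-1<x_1<x_s$ and $x_r<x_2<x_u$. If $\sigma=k=1$, then $x_2\to-2/(1+e^{-\theta})\approx-1.72$ as $\varepsilon\to0$.*

### Previous results

The smooth theory is due to Dumortier and Roussarie [2] and Krupa and Szmolyan [3]. Hyperbolic headless canard cycles in a three-zone piecewise linear system were obtained in [4]. The classification above, apart from the changes listed below, is the main result of [1, Theorems 4.4 and 4.5]. I know of no other proof of it. All numbering and comments refer to the arXiv version of [1]; I have not compared it with the journal text.

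Recent general bounds do not give this classification. A continuous piecewise linear Liénard system with two corners has at most two limit cycles, by a theorem of Chen et al. quoted in [5]. With three corners, as here, it can have five [5].

### What is new

**The proof.** The argument in [1] constructs the maximal canard and then the cycles by two singular implicit-function arguments. It approximates four half-maps and five flight times, and converts widths to heights. It then expands two approximate multipliers in series to find their zeros.

Here existence follows from the intermediate value theorem. A single identity for linear equations (Lemma 2) shows that, on each side of $x_0=-1$, the exact Floquet exponent can cross zero in only one direction. This gives uniqueness and nondegeneracy of the folds together, without locating them. We use no result of [1] and no singular perturbation theory.

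**The range.** The gap $[x_u,-1)$ left open in [1] is included.

**A correction.** For $\sigma=k=1$, Theorem 4.5(b) of [1] asserts that all cycles with width in $(x_r,x_u)$ are stable. This is false, since those with $x_0>x_2$ are unstable. The extra zero is already visible in [1, Proposition 5.6(b)]. Every other assertion of Theorems 4.4 and 4.5 is contained in Theorem 1.

Section 6 also deduces the canard explosion, the coexistence of three cycles, and the existence of saddle-nodes of prescribed width [1, Theorem 4.6].

### Conventions

Estimates are uniform for $x_0\in J$, $-1/2\le a<\delta$, and $k$ in a compact subset of $(0,\infty)$. We write $A\gtrsim B$ for $A\ge cB$ with a constant $c>0$, and $A\asymp B$ if also $B\gtrsim A$. *Exponentially small* means $O(e^{-c/\delta})$.

## 2. The linear zones

Put $u=x-a$ and $v=x'=y-f(x)$. In each zone,
$$u''+f'u'+\varepsilon u=0 .$$
We call $|v|$ the *speed* and $|v/u|$ the *slope*. An arc is *upper* if $v>0$ on it and *lower* if $v<0$.

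**The nodes.** Take $j=k$ in $L$, and $j=1$ in $R$ and $LL$. We drop the index on $\lambda,\Lambda$ when the zone is clear. In $L$,
$$v-\lambda u=\text{const}\cdot e^{\Lambda t},\qquad v-\Lambda u=\text{const}\cdot e^{\lambda t}.\tag{2}$$
The same holds in $R$ and $LL$ after the reversal $(t,v)\mapsto(-t,-v)$.

An *excursion* is an arc that enters one of these zones and leaves through the same line, with the equilibrium strictly on the other side of that line. Let $\tau$ be its duration. In $L$, let $s_0$ be its initial slope and $s$ its final slope. In $R$ and $LL$, interchange these names. By (2),
$$\lambda+s=(\lambda-s_0)e^{\Lambda\tau},\qquad \Lambda+s=(\Lambda-s_0)e^{\lambda\tau}.$$
Hence $0<s_0<\lambda$ and
$$\varepsilon j\tau=(1+O(\varepsilon))\,G_j(s)+O(\varepsilon),\qquad G_j(s):=j^2\ln(1+s/j).\tag{3}$$
Also $\lambda-s_0\le\Lambda e^{-(\Lambda-\lambda)\tau}$, so
$$s\gtrsim\delta\quad\Longrightarrow\quad\lambda-s_0\text{ is exponentially small}.\tag{4}$$

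**The focus.** For the linear equation of $C$, consecutive zeros of $v$ are $2\theta/\delta$ apart. From one to the next, $u$ is multiplied by $-e^{-\sigma\theta}$.

Suppose a lower arc in $C$ runs from $u=r>0$ with slope $p_0$ to $u=-l<0$ with slope $q_0$. Extend it to a full half-turn of the linear equation. Along this half-turn the slope $s$ satisfies $d\ln|u|/ds=-s/(s^2\mp ms+\varepsilon)$ for $\pm u>0$. Therefore
$$\ln\frac lr=\Psi(p_0,q_0):=-\sigma\theta+\int_0^{p_0}\frac{s\,ds}{s^2-ms+\varepsilon}-\int_0^{q_0}\frac{s\,ds}{s^2+ms+\varepsilon}.\tag{5}$$
Both denominators are at least $3\varepsilon/4$. In particular, $\Psi=-\sigma\theta+O(\varepsilon)$ when $p_0,q_0=O(\varepsilon)$.

**Lemma 2.** *Consider a one-parameter family of arcs of $u''+bu'+\varepsilon u=0$, of duration $\tau$, from $(u_1,v_1)$ to $(u_2,v_2)$. Let a dot denote the derivative at a given value of the parameter. Suppose that there $\dot u_1=\dot u_2=0$, $v_1v_2\ne0$, and $Q:=v^2+buv+\varepsilon u^2\neq0$. Then, for some constant $\kappa$,*
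$$v_i\dot v_i=\kappa\,Q(u_i,v_i)\quad(i=1,2),\qquad \dot\tau=\kappa\Big(\frac{u_1}{v_1}-\frac{u_2}{v_2}\Big).$$

*Proof.* The functions $u$ and $v$ solve the equation, and their Wronskian is $uv'-v^2=-Q$. The variation of $u$ at fixed time also solves it, so it equals $\kappa u+\beta v$ for some constants $\kappa,\beta$. At the endpoint times $t_i$, the condition $\dot u_i=0$ gives $\dot t_i=-\beta-\kappa u_i/v_i$. Then $\dot v_i=\kappa v_i+(\beta+\dot t_i)v'(t_i)=\kappa Q/v_i$. ∎

The form $Q$ is the inverse integrating factor used by Carmona and Fernández-Sánchez [6]. The first identity corresponds to their differential equation for half-maps.

## 3. The family of cycles

For $a\ge\delta$ there is no periodic orbit, because an invariant half-line in $R$ joins the equilibrium to infinity. So let $-1/2\le a<\delta$.

Start an orbit at $(x_0,f(x_0))$ with $x_0<a$. Its velocity $v$ cannot keep one sign forever. Otherwise the orbit would eventually stay in one zone, whereas solutions oscillate in $C$, are unbounded in $L$, and tend to $x=a$ in $R$ and $LL$. So the orbit describes an upper arc and then a lower arc, which ends at a minimum $x=P(x_0,a)<a$. Cycles of width $x_0$ correspond to $P=x_0$.

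**Lemma 3.**

(a) *If $x_0\le-1$, the upper arc crosses $L$ in time $O(|\ln\varepsilon|)$ and crosses $C$ with speed $k+o(1)$.*

(b) *The lower arc spends time $O(|\ln\varepsilon|)$ in $LL$.*

(c) *If $a\le-\delta$, then $P<-1$. If also $P\ge x_*$, then $f(P)\le-V+O(\varepsilon|\ln\varepsilon|)$, where $V$ is the speed of the lower arc at $x=-\delta$.*

*Proof.* By (2), once $u$ has vanished in $L$, we have $|v|>\Lambda|u|$ until the orbit leaves $L$. In particular it does not turn during that passage.

(a) By (2), the orbit leaves $LL$ with $0\le v=O(\varepsilon)$, so $y=k+o(1)$ there. In $L$ we then have $(\Lambda-\lambda)u=Ae^{\Lambda t}-Be^{\lambda t}$ with $A\ge\lambda/2$ and $B=O(1)$. This bounds the time in $L$. The upper arc spends time $O(1/\delta)$ in $C$. Since $y'=O(\varepsilon)$, we still have $y=k+o(1)$ in $C$, where $f=O(\varepsilon)$.

(b) Follow the linear equation of $LL$ backwards from $v=0$. By (2), it reaches $u=0$ after time $\ln(\Lambda/\lambda)/(\Lambda-\lambda)$. The orbit leaves $LL$ sooner.

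(c) Both arcs pass $u=0$ in $L$, so the orbit reaches $x>-\delta$ and later $x<-1$. On the lower arc, $y=-V$ at $x=-\delta$, and $y$ decreases while $u>0$. It then increases by $\varepsilon\int|u/v|\,|dx|\le\varepsilon/\Lambda_k$ in $L$, and by $O(\varepsilon|\ln\varepsilon|)$ in $LL$. Its final value is $f(P)$. ∎

**Derivatives of $P$.** The field is Lipschitz, and nonconstant orbits meet the switching lines at isolated times. By dominated convergence, the flow is $C^1$ and obeys the variational equation. The strict local minimum $P$ is therefore $C^1$ in $(x_0,a,k)$. The corner of $f$ at $x_0=-1$ does no harm, because the flow is vertical at the initial point. Where all crossings are transversal, $P$ is analytic.

For a variation of the initial point and of $a$, put $W=v\dot y+\varepsilon u\dot x$. The variational equation gives
$$W'=-f'W+\varepsilon v\dot a.\tag{6}$$
On a cycle, with time starting at its leftmost point, define
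$$E(t)=\exp\int_0^tf'\,dt,\qquad I=-\oint f'\,dt,\qquad M=-\oint Ev\,dt .$$
Integrate $(EW)'=\varepsilon Ev\dot a$ and use $v=0$ at both ends. This gives
$$P_{x_0}=e^I,\qquad P_a=\frac{e^IM}{a-x_0}.\tag{7}$$

**Lemma 4.** *$M>0$ on every cycle with width in $J$.*

*Proof.* Suppose $x_0\ge-1$, and put $H=v^2+(x-x_0)(f'v+\varepsilon u)$. Within each zone, differentiation gives
$$(EH)'=\varepsilon(a-x_0)Ev.$$
The function $H$ vanishes at both ends of the period. It jumps upwards at every crossing, because $f$ is convex on $[-1,\infty)$. So $\varepsilon(a-x_0)M$ is the sum of the jumps of $EH$, which is positive. (This is an infinitesimal form of Duff's rotated-field argument [7].)

Suppose $x_0<-1$. Write $M=\int(E_--E_+)\,dx$, where $E_+$ and $E_-$ are the values on the upper and lower arcs. Rescale $E$ to equal $1$ on entering $R$. In $R$ we have $E_-\ge E_+$. Outside $R$, Lemma 3(a) gives $E_+\le\varepsilon^{-O(1)}$. By Lemma 3(a) and (3), the time in $R$ is $\gtrsim1/\varepsilon$, so $E_-\ge e^{c/\varepsilon}$ in $C$. The integral is thus at least $2\delta e^{c/\varepsilon}-\varepsilon^{-O(1)}>0$. ∎

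**Existence and uniqueness of $\hat a$.** Fix $x_0\in J$.

As $a\uparrow\delta$, the lower arc in $C$ starts with $0<u\le\delta-a$ and slope less than $\lambda_1$. Its half-turn shrinks to the equilibrium, so $P\to\delta>x_0$.

If $x_0\ge-1$, Lemma 3(c) gives $P<x_0$ whenever $x_0<a\le-\delta$.

If $x_0<-1$, take $a=-1/2$. The lower arc crosses all of $C$, where
$$-\frac{d}{dx}\frac{v^2}2=\varepsilon u-m|v|\ge\frac\varepsilon4\quad\text{whenever }|v|\le\frac\delta{12}.$$
Hence $V\ge\delta^{3/2}$. Since $f(x_*)=-\varepsilon$, Lemma 3(c) forces $P<x_*<x_0$.

In both cases $P-x_0$ changes sign as a function of $a$. By Lemma 4 its derivative is positive at every zero, so it has exactly one zero $\hat a(x_0)$. By the implicit function theorem, $\hat a$ is $C^1$ in $(x_0,k)$, and
$$\frac{d\hat a}{dx_0}=\frac{1-e^I}{P_a}.\tag{8}$$

From now on $I=I(x_0)$ refers to $\Gamma_{x_0}$. By (7) it is continuous in $(x_0,k)$. The cycle is hyperbolic and stable if $I<0$, and hyperbolic and unstable if $I>0$.

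## 4. The size of $I$

Let $S$ be $k$ times the time the cycle spends in $L$. Let $T$ and $U$ be its times in $R$ and $LL$, and let $\tau_+,\tau_-$ be the durations of its upper and lower arcs in $C$. As in [1],
$$I=S-T-U-m(\tau_++\tau_-)=S-T-U+O(1).\tag{9}$$

We name the crossing data as follows.

- At $x=\delta$, put $r=\delta-a$. The upper and lower slopes are $p$ and $p_0$.
- At $x=-\delta$, put $l=\delta+a$. The upper and lower speeds are $D$ and $V$. When $l>0$, the slopes are $q=D/l$ and $q_0=V/l$.

If $\max x\le\delta$ on the cycle, put instead $r=\max u$ and $p=p_0=T=0$. In particular, $r+l=2\delta$ whenever $p>0$.

We shall use the function $\varphi(s)=(1+1/s)\ln(1+s)$. It satisfies
$$sG_j'(s)=\frac{G_j(s)}{\varphi(s/j)},\qquad s\varphi'(s)=1-\frac{\ln(1+s)}s\gtrsim\min(s,1),\qquad \varphi(s)\le1+\ln(1+s).\tag{10}$$

### Cycles without head

Let $x_0\ge-1$. Then $l>0$ by Lemma 3(c), and the passage through $L$ is an excursion. Thus $p_0,q_0=O(\varepsilon)$, and (5) gives $l/r=e^{-\sigma\theta}+O(\varepsilon)$. Note that $e^\theta>6$.

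Put $(w,\bar w)=(p,q)$ if $\sigma=-1$, and $(w,\bar w)=(q,p)$ if $\sigma=1$. Along the upper arc in $C$, the energy $v^2+\varepsilon u^2$ passes from $l^2(q^2+\varepsilon)$ to $r^2(p^2+\varepsilon)$. Its derivative is $-2mv^2$, so it is monotone and changes by a bounded factor. Consequently $w^2+\varepsilon\ge4(\bar w^2+\varepsilon)$, and
$$w\ge2\bar w,\qquad w\ge\delta,\qquad p^2+\varepsilon\asymp q^2+\varepsilon.\tag{11}$$

On the upper arc in $L$, both $y$ and $v$ increase, and $v\,dv/dx=kv-\varepsilon u$. Hence
$$f(x_0)\le D,\qquad D^2\le2(kD+2\varepsilon)\,|x_0+\delta|.\tag{12}$$
In particular $D=O(1)$.

**Lemma 5.** *For $x_0$ close enough to $-\delta$, the sign of $I$ is $\sigma$. If $x_0\ge-1$ and $I(x_0)=0$, then*
$$\delta\lesssim p,q\lesssim1/\delta,\qquad G_k(q)=(1+O(\delta))\,G_1(p),\qquad x_0<x_s,\qquad\sigma(k-1)<0 .$$

*Proof.* Let $x_0\uparrow-\delta$ with $\varepsilon$ fixed. By (12), $ql\to0$. If $\sigma=-1$, then $p\ge\delta$, so $l\asymp\delta$ and $q\to0$. If $\sigma=1$, then $q\ge\delta$, so $l,r\to0$ and eventually $p=0$. In both cases (3) and (9) give $\sigma I\gtrsim1/\delta$.

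Now let $I=0$, so that $S=T+O(1)$. Since $w\ge\delta$, one of $S,T$ is $\gtrsim1/\delta$, and hence both are. By (3), $p,q\gtrsim\delta$ and $G_k(q)=(1+O(\delta))G_1(p)$.

As $p>0$, we have $l\asymp\delta$. So $q=D/l\lesssim1/\delta$, and $p\lesssim1/\delta$ by (11). Also $D=ql\gtrsim\varepsilon$, so (12) gives $|x_0+\delta|\gtrsim\varepsilon$. Since $|x_s+\delta|=O(\varepsilon\delta)$, we get $x_0<x_s$.

Finally, suppose $\sigma(k-1)\ge0$. As $G_j(s)$ increases with both $j$ and $s$, (11) gives $G_1(w)\le(1+O(\delta))G_1(w/2)$. But concavity and (10) give
$$G_1(w)-G_1(w/2)\ge\tfrac12wG_1'(w)\gtrsim G_1(w)/|\ln\varepsilon|,$$
a contradiction. ∎

### Cycles reaching $x=-1$

**Lemma 6.** *If $x_0\le-1$ and $h:=f(x_0)\ge\delta$, then $l\asymp r\asymp\delta$, the differences $p_0-\lambda_1$ and $q_0-\lambda_k$ are exponentially small, and*
$$\varepsilon I=k^2\ln\Big(1+\frac h{kl}\Big)-\ln\frac kr-\ln|x_0|+o(1).\tag{13}$$

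*Proof.* Lemma 3(c) gives $l>0$. By Lemma 3(b), the lower arc meets $x=-1$ at height $y=h+o(\delta)$. It entered $L$ with $y<0$, and $y'\le2\varepsilon$ in $L$. So its time $\tau$ in $L$ is $\gtrsim1/\delta$.

In $L$ we have $v-\Lambda u=y+kl+\lambda u$. Thus (2) reads
$$l(\Lambda-q_0)e^{\lambda\tau}=h+kl+o(\delta),\qquad l(\lambda-q_0)e^{\Lambda\tau}=O(1).$$
Dividing the second equation by the first shows that $q_0-\lambda_k$ is exponentially small. So is $p_0-\lambda_1$, by Lemma 3(a) and (4). Then (5) gives $l\asymp r\asymp\delta$.

The first equation now gives $\varepsilon k\tau=k^2\ln(1+h/(kl))+o(1)$. By Lemma 3(a), the upper arc contributes $o(1)$ to $\varepsilon S$. The cycle enters $R$ with slope $(k+o(1))/r$ and reaches $LL$ with slope $|x_0|-1+o(1)$. Apply (3) and (9). ∎

At $h=\delta$, formula (13) gives $\varepsilon I=\ln\delta+O(1)<0$. For $h\gtrsim1$, it combines with (5) to give
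$$\varepsilon I=(k^2-1)\ln\frac1l+\sigma\theta+k^2\ln\frac hk-\ln(k|x_0|)+o(1).\tag{14}$$

## 5. The direction of crossing

**Proposition 7.** *Suppose $I(x_0)=0$. If $x_0<-1$, then $dI/dx_0>0$. If $x_0>-1$, then $\sigma\,dI/dx_0>0$.*

*Proof.* Lemmas 3(a) and 5 give $p\gtrsim\delta$, and all crossings are transversal. Let a dot denote $-d/dx_0$ along the family of cycles, that is, the outward derivative.

By (8), $\dot a=0$, so Lemma 2 applies to the excursions and to the arcs in $C$. On all of these $Q>0$. By (6), $W$ keeps its initial sign, which is positive. On a fixed vertical line $v\dot v=W$. So all crossing speeds increase, and all the constants $\kappa$ are positive. Write $\kappa_R,\kappa_+,\kappa_-$ for the constants in $R$ and on the upper and lower arcs in $C$.

*Step 1: excursions.* Lemma 2 gives
$$s\dot s=\kappa(s+\lambda)(s+\Lambda),\qquad \dot\tau=\kappa(1/s+1/s_0)>0.$$
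If $s\gtrsim\delta$, eliminate $\kappa$ and use (4) to obtain
$$\varepsilon j\dot\tau=\frac{\varepsilon j(s+s_0)\,\dot s}{s_0(s+\lambda)(s+\Lambda)}=(1+O(\varepsilon))\,G_j'(s)\,\dot s.\tag{15}$$

*Step 2: the times in $C$ are negligible.* For the upper arc, Lemma 2 gives
$$\dot p/p=\kappa_+(1+m/p+\varepsilon/p^2)\ge\tfrac34\kappa_+,\qquad \dot\tau_+=-\kappa_+(1/p+l/D).$$
The first formula and (15) give $\dot T\gtrsim\kappa_+/\delta$. The second, with Lemmas 3(a) and 5, gives $\dot\tau_+=O(\kappa_+/\delta)$. Hence $\dot\tau_+=O(\dot T)$.

For the lower arc, the speeds increase, so $0<-\dot\tau_-=\kappa_-(1/p_0+l/V)$. We claim that $l/V\le2/\lambda_k$. This is trivial if $l\le0$, and follows from (4) if there is no head. In the remaining case, suppose $q_0<\lambda_k/2$. In $L$ the slope $z=v/u$ then obeys
$$z'=-(\lambda_k-z)(\Lambda_k-z)\le-\varepsilon/4 .$$
It vanishes within time $O(1)$, during which $\ln|u|$ grows by $O(\varepsilon)$. The orbit would therefore turn before reaching $x=-1$. This proves the claim, and so $\dot\tau_-=O(\kappa_-/\varepsilon)$.

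Now compute $v\dot v$ from both sides of the lower crossing of $x=\delta$:
$$\kappa_-(p_0^2-mp_0+\varepsilon)=\kappa_R(\lambda_1-p_0)(\Lambda_1-p_0).$$
By (4), $\kappa_-/\kappa_R$ is exponentially small. Since $\dot T\ge\kappa_R$, we get $\dot\tau_-=O(\dot T)$. Thus (9) yields
$$\dot I=\dot S-(1+O(\delta))\,\dot T-\dot U.\tag{16}$$

*Step 3: cycles with head.* Both passages through $L$ run from one side to the other. Their durations $\int|dx|/|v|$ decrease, so $\dot S<0$. By Step 1, $\dot T,\dot U>0$. Hence $\dot I<0$.

*Step 4: cycles without head.* Here $U=0$, and Lemma 2 also gives $\dot q/q=\kappa_+(1-m/q+\varepsilon/q^2)$. Combine (15), (10) and the relation $G_k(q)=(1+O(\delta))G_1(p)$:
$$\frac{\dot S}{\dot T}=(1+O(\delta))\,\frac{\varphi(p)}{\varphi(q/k)}\cdot\frac{1-m/q+\varepsilon/q^2}{1+m/p+\varepsilon/p^2}.$$
By (11) and Lemma 5, either $\sigma=-1$, $k>1$, $q\le p/2$, or $\sigma=1$, $k<1$, $p\le q/2$. Put $\eta=\delta/w\le1$. Since $\varphi$ increases, in both cases
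$$\Big(\frac{\dot S}{\dot T}\Big)^{-\sigma}\ge(1-O(\delta))\,\frac{\varphi(w)}{\varphi(w/2)}\cdot\frac{1+\eta+\eta^2}{1-\eta+\eta^2}.$$
Both fractions are at least $1$. If $w\le\sqrt\delta$, the second is at least $1+2\sqrt\delta$. If $w\ge\sqrt\delta$, the first is at least $1+c\sqrt\delta/|\ln\varepsilon|$, by (10) and $w\lesssim1/\delta$. Either gain exceeds the $O(\delta)$ errors here and in (16). So $\dot I$ has the sign of $-\sigma$. ∎

## 6. Conclusion

**Proof of Theorem 1.** The family was constructed in Section 3. By Proposition 7, $I$ has at most one zero in each of $(x_*,-1)$ and $(-1,-\delta)$, and it changes sign there.

On $[x_u,-1]$ we have $h=k+o(1)$. By (14), the sign of $I$ on this interval is that of $k-1$ if $k\ne1$, and is $\sigma$ if $k=1$.

Near $-\delta$ the sign of $I$ is $\sigma$. So a zero $x_1\in(-1,-\delta)$ exists exactly when $\sigma(k-1)<0$. By Lemma 5, $x_1<x_s$.

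If $I(-1)<0$, there is no zero in $(x_*,-1)$, since $I$ would be positive from that zero up to $-1$. If $I(-1)>0$, recall that $I<0$ at the point of $(x_*,-1)$ where $f=\delta$. So there is a zero $x_2<x_u$ with $f(x_2)>\delta$. As $f(x_r)<0$, we have $x_2>x_r$.

These signs give the table. At either zero, $P_{x_0}=1$ and $P_a>0$ by (7) and Lemma 4. Differentiating $I=\ln P_{x_0}(x_0,\hat a(x_0))$ and using (8) gives $P_{x_0x_0}=dI/dx_0\ne0$. The cycle is therefore a saddle-node.

Finally, let $\sigma=k=1$ and fix $x_0\in(-2,-1)$. By (14),
$$\varepsilon I\to\theta+\ln\frac{2+x_0}{|x_0|}.$$
This limit changes sign at $x_0=-2/(1+e^{-\theta})$, which is therefore the limit of $x_2$. ∎

### Three consequences

When $l>0$ and $r+l=2\delta$, formula (5) says that $a=\delta\tanh(\Psi(p_0,q_0)/2)$. The slow invariant lines of $R$ and $L$ have slopes $\lambda_1$ and $\lambda_k$. They are therefore joined by a lower arc in $C$, the maximal canard, when $a$ equals
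$$\tilde a=\delta\tanh\big(\tfrac12\Psi(\lambda_1,\lambda_k)\big).$$

**Corollary 8.** *For small $\varepsilon$ the following hold.*

(a) *If $f(x_0)\ge\delta$, or if $x_0$ is $x_1$ or $x_2$, then $\hat a(x_0)-\tilde a$ is exponentially small.*

(b) *If $\sigma=-1$ and $k>1$, then $\hat a(x_1)<\hat a(x_2)$. For every $a$ strictly between these values there are exactly three cycles with width in $J$. The middle one is unstable and the other two are stable.*

(c) *Fix $\sigma$ and $x_0<0$ with $x_0\ne-1$. For every small $\varepsilon$ there is a $k$ for which $\Gamma_{x_0}$ is a saddle-node.*

*Proof.* (a) It suffices that $(p_0,q_0)$ be exponentially close to $(\lambda_1,\lambda_k)$. For $x_0\le-1$ this is Lemma 6. For $x_0>-1$ we have $p,q\gtrsim\delta$, by (11) and (12) or by Lemma 5. So (4) applies.

(b) By (8), $\hat a$ increases up to $x_2$, decreases from $x_2$ to $x_1$, and then increases. Since $\sigma=-1$, we have $p\ge\delta$ throughout $J$, so $p_0-\lambda_1$ is exponentially small.

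As $x_0\uparrow-\delta$, we have $q\to0$. Also $q_0\le q$, because the energy increases in $L$. So (5) gives $\hat a-\tilde a\gtrsim\varepsilon\delta$ near $-\delta$.

Near $x_*$, either $\hat a\le-\delta$, or $V\ge-f(x_0)\ge\varepsilon/2$ and hence $q_0\ge\delta/4$. In both cases $\tilde a-\hat a\gtrsim\delta$. By (a), each of the three monotone branches therefore takes the value $a$ exactly once.

(c) If $x_0\in(-1,0)$, then (11) and (12) give $p\asymp q\asymp1/\delta$. By (3) and (9), $\varepsilon I=(k^2-1)\ln(1/\delta)+O(1)$. This changes sign between $k=1/2$ and $k=2$.

If $x_0<-1$, then $I<0$ at $k=(\delta-1-x_0)/(1-\delta)$, where $f(x_0)=\delta$. By (14), $I>0$ at $k=1-x_0$.

In both cases $I$ vanishes at an intermediate $k$, lying in a fixed compact subset of $(0,\infty)$. Lemma 4 and Proposition 7 hold uniformly there, so the cycle is a saddle-node. ∎

## References

[1] V. Carmona, S. Fernández-García, A. E. Teruel, *Saddle-node canard cycles in planar piecewise linear differential systems*, arXiv:2003.14112 (2020). Journal version: *Saddle–node canard cycles in slow–fast planar piecewise linear differential systems*, Nonlinear Anal. Hybrid Syst. (2024).

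[2] F. Dumortier, R. Roussarie, *Canard cycles and center manifolds*, Mem. Amer. Math. Soc. 121 (1996), no. 577.

[3] M. Krupa, P. Szmolyan, *Relaxation oscillation and canard explosion*, J. Differential Equations 174 (2001), 312–368.

[4] S. Fernández-García, M. Desroches, M. Krupa, A. E. Teruel, *Canard solutions in planar piecewise linear systems with three zones*, Dyn. Syst. 31 (2016), 173–197.

[5] S. Cai, H. Chen, J. Jin, Y. Lu, *Bounds on the maximum number of limit cycles of piecewise linear Liénard systems I. The continuous case*, arXiv:2610.10050 (2026).

[6] V. Carmona, F. Fernández-Sánchez, *Integral characterization for Poincaré half-maps in planar linear systems*, arXiv:1910.13431 (2019).

[7] G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. 57 (1953), 15–31.
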